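\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pd{\partial}
\def\om{\omega}
\def\Diff{\mathrm{Diff}}
\def\TDiff{\mathrm{TDiff}}
\def\Weyl{\mathrm{Weyl}}
\def\V{\mathcal{V}}
\def\A{\mathcal{A}}

\begin{document}

\title{A note on the Gauge Groups that contain TDiff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All groups of diffeomorphisms and Weyl rescalings that contain the transverse diffeomorphisms are shown to fall into four types. A single diffeomorphism with non-constant Jacobian enlarges TDiff to general covariance, in a number of steps whose order of growth is determined.
\end{abstract}

\maketitle

\section{Introduction}

Unimodular gravity (UG) describes a metric whose volume element is a fixed form $\om$, equal to $d^nx$ in adapted coordinates. An unconstrained metric may be used provided it enters through $\hat g_{\mu\nu}=|g|^{-1/n}g_{\mu\nu}$. The equations of motion are then
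\be\label{EM}
R_{\mu\nu}[\hat g]={1\over n}\,R[\hat g]\,\hat g_{\mu\nu}.
\ee
The diffeomorphisms that preserve $\om$ form the transverse group TDiff, which is the invariance required by a massless particle of spin two \cite{Bij}.

\'Alvarez, Gonz\'alez-Mart\'{\i}n and Mart\'{\i}n \cite{AGM} computed the terms that a general diffeomorphism adds to these equations. They concluded that the symmetry is $\TDiff\ltimes\Weyl$ and does not include Diff. That is a statement about one theory. It leaves open whether higher derivatives, matter or nonlocal terms could produce a symmetry lying strictly between $\TDiff\ltimes\Weyl$ and $\Diff\ltimes\Weyl$. For free two-derivative Lagrangians, \'Alvarez, Blas, Garriga and Verdaguer \cite{ABGV} showed that TDiff can only be enhanced to Diff, up to a field redefinition, or to $\TDiff\ltimes\Weyl$. Nonlinear two-derivative actions are discussed there and in \cite{Blas}.

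Here the question is settled for all theories at once. We classify the subgroups of $\Diff\ltimes\Weyl$ that contain TDiff, without assuming that they are closed, connected or generated by a Lie algebra. The main step is an exact factorization. Given one diffeomorphism $\phi$ with non-constant Jacobian, every compactly supported deformation $\psi$ of the identity is a finite product of transverse diffeomorphisms and copies of $\phi^{\pm1}$. The number of copies needed grows like the supremum of $|\log J_\psi|$, however fast the Jacobian $J_\psi$ oscillates.

There are several precedents. Ogievetsky \cite{Og} generated the polynomial vector fields from the affine and conformal algebras. Gromov \cite{Gromov} proved a maximality theorem for symplectic transformations inside the volume-preserving group. Le Roux \cite{LeRoux} proved that the measure-preserving homeomorphisms are maximal among the \emph{closed} subgroups of $\mathrm{Homeo}_0$, which gives uniform approximation by products rather than exact factorization. Buhovsky and Stoki\'c \cite{BS} showed that, on a closed symplectic manifold, every function of zero mean is a sum of Hamiltonian pullbacks of a given nonzero one, with the number of terms controlled by the supremum norm. Their linear result suggested the form of our nonlinear bound.

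Let us fix the conventions. Everything is smooth, and $M$ is a connected oriented manifold without boundary, of dimension $n\ge2$, compact or not. Volume forms are positive and $\|\cdot\|$ is the supremum norm. We write $\phi^*\om=\pm J_\phi\,\om$ and $j_\phi=\log J_\phi$, so that
\be\label{chain}
j_{\phi\psi}=j_\phi\circ\psi+j_\psi .
\ee
An element $(\phi,w)$ of $\Diff(M)\ltimes\Weyl(M)$ sends $g$ to $e^{2w}\phi^*g$, and
\be\label{law}
(\phi,w)(\psi,v)=(\phi\psi,\;w\circ\psi+v).
\ee
Both $\phi$ and $w$ are independent of the fields. Let $D$ be the group of diffeomorphisms joined to the identity by a compactly supported isotopy, and put
\be
T=\{a\in D:\ J_a=1\},\qquad W=C_c^\infty(M),\qquad W_0=\Big\{w\in W:\ \int w\,\om=0\Big\}.
\ee
For compact $M$, the groups $D$ and $T$ are the usual $\Diff_0(M)$ and $\TDiff_0(M)$.

\section{Maximality of TDiff}

Fix a non-constant function $F$, and let $T_F\subset D$ be the group that preserves $e^{-F}\om$. The case of interest is $F=-j_\phi$, for which $T_F=\phi^{-1}T\phi$. For $\psi\in D$ let $N(\psi)$ be the least $N$, a priori possibly infinite, such that
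\be\label{word}
\psi=a_0\,b_1\,a_1\cdots b_N\,a_N,\qquad a_i\in T,\quad b_i\in T_F .
\ee
Since $j_b=F\circ b-F$ for $b\in T_F$, the chain rule \eqref{chain} gives
\be\label{lower}
N(\psi)\ \ge\ {\|j_\psi\|\over \sup F-\inf F}.
\ee
The rest of this section proves an upper bound of the same order.

It is convenient to work with the set $\V$ of volume forms $\alpha$ for which $\alpha-\om$ has compact support and zero integral. Call a pair $(\alpha,h)$ \emph{admissible} if it equals $(\chi^*\om,F\circ\chi)$ for some $\chi\in D$. Call $\alpha,\alpha'\in\V$ \emph{adjacent} if there are admissible pairs $(\alpha,h)$ and $(\alpha',h')$ with
\be\label{adj}
e^{-h}\alpha=e^{-h'}\alpha'.
\ee
Let $d(\alpha,\alpha')$ be the least number of adjacencies in a chain from $\alpha$ to $\alpha'$. This distance is invariant under $D$. Equation \eqref{adj} says that $\chi'\chi^{-1}\in T_F$, and $\chi^*\om$ determines $\chi$ up to a left factor in $T$. Induction along a chain therefore gives
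\be\label{Nd}
N(\psi)\le d(\om,\psi^*\om).
\ee

Near a point where $dF\ne0$, complete $F$ to a coordinate system and replace the last coordinate by a primitive, along it, of the density of $\om$. After adding a constant to $F$ we obtain a box $B=I\times Y$ on which
\be
F=t,\qquad \om=dt\,d^{n-1}y .
\ee
Here $I$ is a bounded open interval containing $0$ and $Y$ is an open cube. The symbol $\alpha\{h<s\}$ will mean the $\alpha$-volume of the part of $B$ where $h<s$.

We use four auxiliary facts, which are proved in Appendix A. The first is Moser's theorem \cite{Moser}.
\begin{itemize}
\item[(M1)] If two volume forms differ by a form of zero integral with compact support in a connected open set $U$, they are related by an element of $D$ supported in $U$. In particular $\V$ is the $D$-orbit of $\om$.

\item[(M2)] Let $(\alpha,h)$ agree with $(\om,F)$ outside a compact subset of $B$. If $\pd_th>0$ on $B$ and $\alpha\{h<s\}=\om\{t<s\}$ for all $s\in I$, then $(\alpha,h)$ is admissible.

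\item[(M3)] Let $K$ be a finite union of disjoint closed coordinate boxes, and let $E$ embed a neighbourhood of $K$ in $M$. If $\alpha,\tilde\alpha\in\V$ satisfy $E^*\tilde\alpha=\alpha$ near $K$, there is $\chi\in D$ with $\chi=E$ near $K$ and $\chi^*\tilde\alpha=\alpha$ everywhere. Suppose in addition that $\alpha',\tilde\alpha'\in\V$ satisfy $E^*\tilde\alpha'=\alpha'$ near $K$, $\alpha'=\alpha$ off $K$, and $\tilde\alpha'=\tilde\alpha$ off $E(K)$. Then $d(\alpha,\alpha')=d(\tilde\alpha,\tilde\alpha')$.

\item[(M4)] Let the open sets $P_1,\dots,P_k$ cover a compact set $K$ and have connected union. Every $v\in W_0$ supported in $K$ is a sum of functions $v_i\in W_0$ supported in $P_i$, with $\|v_i\|\le C\|v\|$ and $C$ independent of $v$.
\end{itemize}

\medskip
\noindent\emph{First step.} We construct a box $Q\subset B$, a number $\epsilon>0$ and a single form $\gamma\in\V$ such that
\be\label{hub}
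\alpha=e^u\om\in\V,\quad u\in C_c^\infty(Q),\quad \|u\|+\|\pd_tu\|\le\epsilon
\quad\Longrightarrow\quad \alpha\ \text{is adjacent to}\ \gamma .
\ee

Take disjoint open cubes $Y_1,Y_2\subset Y$ and a function $\theta\in C_c^\infty(I)$ equal to $1$ near $0$. Take also $\ell\in C_c^\infty(Y_2)$ with $\int\ell\,dy=0$, having a point $y_0$ at which $\ell=0$ and $d\ell\ne0$. Put
\be\label{t0}
t_0(s,y)=s-\log\big(1+\theta(s)\ell(y)\big),\qquad c(y)=\log\big(1+\ell(y)\big),
\ee
with $\ell$ scaled down so that the logarithms are defined and $\pd_st_0>0$. Let $h_0(\cdot,y)$ be the inverse of $t_0(\cdot,y)$, extended by $F$ outside $B$. Define
\be
f=h_0-F,\qquad \gamma=e^f\om .
\ee
On the level set $h_0=s$ one has $f=s-t_0$, whence
\be
{d\over ds}\,\gamma\{h_0<s\}=\int_Y e^{s-t_0}\,\pd_st_0\,dy=-e^s{d\over ds}\int_Y e^{-s}(1+\theta\ell)\,dy=\int_Ydy .
\ee
Thus $\gamma\{h_0<s\}=\om\{t<s\}$, and in particular $\gamma\in\V$.

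There are an interval $I_0=(-\delta,\delta)\subset I$ and a neighbourhood $Y_3\subset Y_2$ of $y_0$ such that $f(t,y)=c(y)$ on $I_0\times Y_3$. The function $c$ can be used as a coordinate near $y_0$. So, after decreasing $\delta$, there is $m\in C_c^\infty(Y_3)$ with
\be
\int\Phi(c(y))\,m(y)\,dy=\int\Phi(z)\,dz
\ee
for every smooth $\Phi$ supported in $[-2\delta,2\delta]$. Fix $\kappa\in C_c^\infty(I_0)$ of unit integral. Given $p,q\in C_c^\infty(I_0)$ with a common integral $Z$, set
\be\label{tau}
\Pi(s,s')=p(s)\kappa(s')+\kappa(s)q(s')-Z\,\kappa(s)\kappa(s'),\qquad
\tau(s,y)=\Pi\big(s,s+c(y)\big)\,m(y).
\ee
The two marginals of $\Pi$ are $p$ and $q$. Hence $\tau\in C_c^\infty(I_0\times Y_3)$ obeys
\be\label{marg}
\int\tau(s,y)\,dy=p(s),\qquad \int\tau\big(s-c(y),y\big)\,dy=q(s).
\ee
Its $C^1$ norm is at most a fixed multiple of the sum of those of $p$ and $q$.

Now let $Q=I_0\times Y_1$, and take $u$ as in \eqref{hub} with $\epsilon<1/2$. Consider
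\be
V_1(s)=\alpha\{t<s\}-\om\{t<s\},\qquad V_2(s)=\om\{t-u<s\}-\om\{t<s\}.
\ee
Both belong to $C_c^\infty(I_0)$; for $V_1$ this uses $\alpha\in\V$. Their derivatives are the integrals in $y$ of $e^u-1$ and of $\pd_tu/(1-\pd_tu)$ along the respective level sets, so their $C^1$ norms are $O(\epsilon)$. Integration by parts gives
\be
\int e^{-s}V_1\,ds=\int_B\big(e^{u-t}-e^{-t}\big)\,\om=\int e^{-s}V_2\,ds .
\ee
We may therefore use $p=-e^{-s}V_1$ and $q=-e^{-s}V_2$ in \eqref{tau}. Put $\sigma=e^s\tau$, and fix $\epsilon$ so small that $|\pd_s\sigma|<1$. Let $h(\cdot,y)$ be the inverse of $s\mapsto s+\sigma(s,y)$, extended by $F$ outside $B$, and let
\be\label{hprime}
h'=h+f-u .
\ee
By construction $e^{-h}\alpha=e^{-h'}\gamma$.

It remains to check that both pairs are admissible. The function $h'$ equals $h+c(y)$ on $I_0\times Y_3$, equals $h_0$ on the rest of $I\times Y_2$, and equals $t-u$ on the rest of $B$. So $\pd_th'>0$. In the following differences only $Y_1$ and $Y_3$ contribute, and \eqref{marg} gives
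\begin{align}
\alpha\{h<s\}-\om\{t<s\}&=V_1(s)+\int\sigma(s,y)\,dy=V_1+e^sp=0,\label{c1}\\
\gamma\{h'<s\}-\gamma\{h_0<s\}&=V_2(s)+\int e^{c(y)}\sigma\big(s-c(y),y\big)\,dy=V_2+e^sq=0.\label{c2}
\end{align}
By (M2), the pairs $(\alpha,h)$ and $(\gamma,h')$ are admissible. This proves \eqref{hub}.

\medskip
\noindent\emph{Second step.} We remove the condition on the derivative. Let $r$ be small enough for $Q$ to contain a translate $Q'$ of $[-3r,3r]^n$. We claim that there is $\epsilon_1>0$ with the following property. Take any chart of $M$ in which $\om=d^nx$ and whose range contains $[-3r,3r]^n$. If $\alpha=\rho\,\om$ and $\alpha'=\rho'\om$ lie in $\V$, and $v=\rho'-\rho$ is supported in $[-r,r]^n$, then
\be\label{four}
\|\rho-1\|\le\epsilon_1,\quad\|\rho'-1\|\le\epsilon_1\quad\Longrightarrow\quad d(\alpha,\alpha')\le4 .
\ee

The idea is to cut the cube into thin slabs and stretch them with a baker's map. Choose $\pi\in C_c^\infty(-\frac34,\frac34)$ with $\pi\ge0$ and $\sum_{i\in\mathbb Z}\pi(z-i)=1$. For $0<\eta\le r/6$ and $x_0\in[0,\eta]$ put
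\be
z_i={x^1-x_0\over\eta}-i,\qquad v_{\rm even}=v\sum_{i\ \rm even}\pi(z_i),\qquad v_{\rm odd}=v-v_{\rm even}.
\ee
The integrals of these two functions are opposite, and they are exchanged when $x_0$ goes from $0$ to $\eta$. For each $\eta$ we can thus choose $x_0$ so that both vanish. Then $\rho''=\rho+v_{\rm even}$ lies pointwise between $\rho$ and $\rho'$, and $\alpha''=\rho''\om$ belongs to $\V$.

Let $K$ be the union of those slabs $\{|z_i|\le\frac34,\ |x^2|,\dots,|x^n|\le r\}$ with $i$ even that meet $[-r,r]^n$. For them $|i|\eta\le r+2\eta$. The corresponding larger slabs $\{|z_i|<1,\ |x^2|,\dots,|x^n|<2r\}$ are disjoint. On them define
\be
E(x)=\Big(r z_i,\ \ \eta\Big({x^2\over r}+2i\Big),\ \ x^3,\dots,x^n\Big).
\ee
This map has unit Jacobian. The images of the slabs are disjoint and lie in $[-3r,3r]^n$, which we identify with $Q'$, the first coordinate running along $t$.

Let $\zeta$ be a cutoff supported in the larger slabs and equal to $1$ near $K$, given on each slab by one fixed function of $(z_i,x^2,\dots,x^n)$. Fix $\beta\in C_c^\infty(Q\setminus Q')$ of unit integral, and set
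\be\label{tilde}
\tilde\rho=1+\big[\zeta(\rho-1)\big]\circ E^{-1}-\beta\int\zeta(\rho-1)\,\om ,
\ee
the middle term being extended by zero. Define $\tilde\rho''$ from $\rho''$ in the same way. The coefficient of $\beta$ is the same in both, because $\int v_{\rm even}\,\om=0$.

Under $E$ the derivative $\pd_t$ corresponds to $(\eta/r)\pd_1$. The factor $\eta$ cancels the $1/\eta$ produced by differentiating the cutoffs. Therefore
\be
\|\tilde\rho-1\|+\|\pd_t\tilde\rho\|\ \le\ C\epsilon_1+C\eta\sup_{[-3r,3r]^n}\big(|\pd_1\rho|+|\pd_1\rho'|\big),
\ee
and likewise for $\tilde\rho''$. The constant $C$ depends only on $r$, $\beta$ and the fixed cutoff profiles.

Fix $\epsilon_1$ small, and then choose $\eta$ small according to $\rho$ and $\rho'$. The forms $\tilde\rho\,\om$ and $\tilde\rho''\om$ then satisfy the hypotheses of \eqref{hub}, so their distance is at most $2$. By (M3), $d(\alpha,\alpha'')\le2$. The same argument with the odd slabs gives $d(\alpha'',\alpha')\le2$, and \eqref{four} follows.

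\medskip
\noindent\emph{Third step.} Let $U$ be a connected open set with compact closure. For $r$ small, $\overline U$ is covered by finitely many cubes $P_1,\dots,P_k$ that meet it, each being the set $(-r,r)^n$ in a chart of the above kind. If $v\in W_0$ is supported in $U$ and $\|v\|$ is small enough, decompose it by (M4) and add the pieces one at a time. By \eqref{four},
\be
d\big(\om,(1+v)\om\big)\le4k .
\ee
Suppose next that $\alpha,\alpha'\in\V$ agree with $\om$ outside a compact subset of $U$. By (M1), an element of $D$ supported in $U$ carries $\alpha$ to $\om$. It changes neither $d(\alpha,\alpha')$ nor $\|\log(\alpha'/\alpha)\|$. Hence there is $\epsilon_2\in(0,1)$, independent of the two forms, such that
\be\label{small}
\|\log(\alpha'/\alpha)\|\le\epsilon_2\quad\Longrightarrow\quad d(\alpha,\alpha')\le4k .
\ee

Finally, let $\psi\in D$ have $j_\psi$ supported in $U$. Join $\om$ to $\alpha=\psi^*\om$ by the path
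\be
\alpha_s={\om+e^s\alpha\over1+e^s}\in\V,\qquad
\pd_s\log{\alpha_s\over\om}={e^{s+j_\psi}\over1+e^{s+j_\psi}}-{e^s\over1+e^s}\in(-1,1).
\ee
For $L=\|j_\psi\|+\log(1/\epsilon_2)$, both $\|\log(\alpha_{-L}/\om)\|$ and $\|\log(\alpha_L/\alpha)\|$ are at most $\epsilon_2$. Divide $[-L,L]$ into intervals of length at most $\epsilon_2$. Then \eqref{Nd} and \eqref{small} give
\be\label{upper}
N(\psi)\le4k\Big({2L\over\epsilon_2}+3\Big)\le C\,\big(1+\|j_\psi\|\big),
\ee
with $C$ depending only on $\om$, $F$ and $U$. Every compact set lies in some such $U$, so $T$ and $T_F$ generate $D$.

\section{Enlargements of TDiff that involve Weyl rescalings}

We first need the linear counterpart of \eqref{hub}, whose Hamiltonian analogue is in \cite{BS}. The claim is that \emph{a $T$-invariant additive subgroup $\A\subset W$ that contains a non-constant function contains $W_0$.}

Call that function $F$ and repeat the first step, with \eqref{t0} replaced by $t_0=s-\theta\ell$ and $c=\ell$. Now $\om\{h_0<s\}=\om\{t<s\}$. Let $u\in W_0$ be supported in the resulting box $Q$, with $\|u\|+\|\pd_tu\|$ small. Since $\int V_2\,ds=\int u\,\om=0$, we can take $p=0$, $q=-V_2$ and $\sigma=\tau$, and define $h$ and $h'$ as before. In place of \eqref{c1} and \eqref{c2} we find
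\be
\om\{h<s\}-\om\{t<s\}=p=0,\qquad \om\{h'<s\}-\om\{h_0<s\}=V_2+q=0 .
\ee
By (M2), each of $h$, $h'$ and $h_0$ has the form $F\circ a$ with $a\in T$. Equation \eqref{hprime} then reads
\be
u=h-h'+h_0-F\ \in\ \A ,
\ee
where the constant added to $F$ has cancelled.

Integer multiples remove the smallness condition on $u$. By (M3), every point of $M$ has a neighbourhood that is mapped into $Q$ by an element of $T$. The claim now follows from (M4).

We also record a simple fact. The group $T$ is transitive on $M$, again by (M3). So if $v$ is a non-constant function, $v-v\circ a$ is nonzero for some $a\in T$. Having compact support and zero integral, it is non-constant.

Now let $G$ be any subgroup of $\Diff(M)\ltimes\Weyl(M)$ that contains $(a,0)$ for every $a\in T$. Put
\be
\A=\{v\in W:\ (1,v)\in G\}.
\ee
The multiplication law \eqref{law} gives
\be\label{conj}
(\phi,w)^{-1}(1,v)(\phi,w)=(1,v\circ\phi),\qquad
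(\phi,w)^{-1}(a,0)(\phi,w)=(b,\,w-w\circ b),
\ee
where $b=\phi^{-1}a\phi$. In particular $\A$ is invariant under every $\phi$ that occurs in $G$.

\medskip
Suppose first that all these $\phi$ have constant Jacobian, so that they normalize $T$. If all the functions $w$ that occur in $G$ are constant too, we are in case (i) of the list in the Conclusions. If some $w$ is not constant, \eqref{conj} shows that $w-w\circ b\in\A$ for every $b\in T$. One of these functions is non-constant, so $W_0\subset\A$. This is case (ii).

\medskip
Suppose now that some $\phi$ occurring in $G$ has non-constant Jacobian. By \eqref{conj}, the projection of $G\cap(D\ltimes W)$ to $D$ contains $T$ and $\phi^{-1}T\phi$. By \eqref{upper} it is the whole of $D$. Thus $\A$ is $D$-invariant, and for each $\psi\in D$ we can choose $w_\psi\in W$ with $(\psi,w_\psi)\in G$.

If $\A$ contains a non-constant function, it contains $W_0$. It also contains all real multiples of $v\circ\psi$ for $v\in W_0$ and $\psi\in D$, and some such function has nonzero integral. Hence $\A=W$ and $D\ltimes W\subset G$. This is case (iv).

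There remains the possibility that $\A$ consists of constants. The one-form $dw_\psi$ is then independent of the choice made, and
\be\label{coc}
dw_{\psi\chi}=\chi^*dw_\psi+dw_\chi,\qquad dw_a=0\quad(a\in T).
\ee
We solve these equations without assuming any continuity in $\psi$.

Define a vector field $X$ by $\iota_X\om=dj_\psi\wedge d\xi$, where $\xi$ is any $(n-3)$-form. For $n=2$ take $\iota_X\om=dj_\psi$. This field has compact support, is divergence-free and annihilates $j_\psi$. Its flow $a_s$ therefore preserves both $\om$ and $\psi^*\om$, so that $a_s$ and $\psi a_s\psi^{-1}$ lie in $T$. Applying \eqref{coc} to $\psi a_s=(\psi a_s\psi^{-1})\psi$ gives $a_s^*dw_\psi=dw_\psi$.

It follows that $Xw_\psi$ is constant. It has compact support and zero integral, so it vanishes; that is, $dw_\psi\wedge\iota_X\om=0$. Since $d\xi$ is arbitrary at any given point,
\be\label{wedge}
dw_\psi\wedge dj_\psi=0 .
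\ee
Apply this identity to $\psi'\psi^{-1}$ and pull it back by $\psi$. By \eqref{chain} and \eqref{coc} the result is $(dw_{\psi'}-dw_\psi)\wedge(dj_{\psi'}-dj_\psi)=0$, or
\be\label{polar}
dw_\psi\wedge dj_{\psi'}+dw_{\psi'}\wedge dj_\psi=0 .
\ee

Fix a point $x$. By (M1), $dj_\psi(x)$ ranges over all covectors. When it is nonzero, \eqref{wedge} gives $dw_\psi(x)=\lambda_\psi\,dj_\psi(x)$. By \eqref{polar}, $\lambda_\psi=\lambda_{\psi'}$ whenever the two covectors are independent. As $n\ge2$, parallel covectors can be compared with a third one, so all the $\lambda_\psi$ coincide. When $dj_\psi(x)=0$, equation \eqref{polar} for all $\psi'$ forces $dw_\psi(x)=0$. Altogether
\be
dw_\psi=\lambda(x)\,dj_\psi\qquad\text{for all }\psi\in D .
\ee
Replacing $\psi$ by $\psi a$ with $a\in T$ shows that $\lambda\circ a=\lambda$. So $\lambda$ is a real constant, and each $w_\psi-\lambda j_\psi$ is constant on $M$.

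The map $\phi\mapsto(\phi,\lambda j_\phi)$ is a homomorphism, and constant rescalings are central. The set of $\psi\in D$ with $(\psi,\lambda j_\psi)\in G$ is therefore a normal subgroup of $D$. It contains $T$ and its conjugates, so it equals $D$ by \eqref{upper}. Thus $G$ contains
\be
D_\lambda=\{(\psi,\lambda j_\psi):\ \psi\in D\},
\ee
which acts by $g\mapsto J_\psi^{2\lambda}\,\psi^*g$.

Lastly, take any $(\phi,w)\in G$ and put $v=w-\lambda j_\phi$. Conjugating $D_\lambda$ by $(\phi,w)$ produces $(b,\lambda j_b+v-v\circ b)$ for every $b\in D$. Hence every $v-v\circ b$ lies in $\A$ and is constant, so $v$ is constant. This is case (iii).

\section{Conclusions}

Two theorems have been proved, for every connected oriented manifold of dimension $n\ge2$.

The first is the factorization. \emph{Let $\phi$ be any diffeomorphism with non-constant Jacobian. Then every $\psi\in D$ is a finite product}
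\be
\psi=a_0\,(\phi^{-1}a_1\phi)\,a_2\cdots(\phi^{-1}a_{2N-1}\phi)\,a_{2N},\qquad a_i\in T .
\ee
\emph{In particular $T$ is a maximal subgroup of $D$. If $j_\psi$ is supported in a compact set $K$, the least possible $N$ satisfies}
\be\label{final}
{\|j_\psi\|\over\sup j_\phi-\inf j_\phi}\ \le\ N\ \le\ C\,\big(1+\|j_\psi\|\big),
\ee
\emph{where $C$ depends only on $\om$, $\phi$ and $K$.} On a compact manifold one may take $K=M$, and the two bounds have the same order of growth. We have not determined the best $C$.

The second is the classification. \emph{Every subgroup $G$ of $\Diff(M)\ltimes\Weyl(M)$ that contains $T$ satisfies exactly one of the following:}
\be\label{list}
\begin{array}{rrl}
\text{(i)}& T\ \subset\ G&\subset\ \{(\phi,w):\ J_\phi\text{ and }w\text{ constant}\},\\[3pt]
\text{(ii)}& T\ltimes W_0\ \subset\ G&\subset\ \{(\phi,w):\ J_\phi\text{ constant}\},\\[3pt]
\text{(iii)}& D_\lambda\ \subset\ G&\subset\ \{(\phi,w):\ w-\lambda j_\phi\text{ constant}\}\quad\text{for a unique }\lambda\in\mathbb R,\\[3pt]
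\text{(iv)}& D\ltimes W\ \subset\ G&.
\end{array}
\ee
The cases exclude each other because $W_0$ contains non-constant functions and $D$ contains elements with non-constant Jacobian.

In $D$ a constant Jacobian equals $1$. The complete list of groups between $T$ and $D\ltimes W$ is therefore
\be
T\times\Gamma,\qquad T\ltimes\Big\{w\in W:\int w\,\om\in\Gamma\Big\},\qquad D_\lambda\times\Gamma,\qquad D\ltimes W ,
\ee
where $\Gamma$ is any additive subgroup of $\mathbb R$. In the first and third entries $\Gamma$ consists of constant rescalings, and must be trivial if $M$ is not compact.

The transformations that leave an action invariant form a group, and so do those that map a set of solutions onto itself. Hence \eqref{list} applies whatever the matter content or the number of derivatives, and also to nonlocal theories. In particular, \emph{a theory invariant under $\TDiff\ltimes\Weyl$ and under one diffeomorphism with non-constant Jacobian is invariant under all of $D\ltimes\Weyl$}, as conformal gravity is.

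The bound \eqref{final} also controls approximate symmetries. Let $M$ be compact and let $S$ be a $T$-invariant functional. If $|S[\phi^*g]-S[g]|\le\Delta$ for all $g$, then
\be
|S[\psi^*g]-S[g]|\le2C\Delta\,\big(1+\|j_\psi\|\big)\qquad\text{for all }\psi\in D .
\ee

Let us return to UG, with $n\ge3$, on any $M$ on which \eqref{EM} has at least one solution. The unimodular metric of $\phi^*g$ is $J_\phi^{-2/n}\phi^*\hat g$. So every $(\phi,w)$ with constant Jacobian is a symmetry of the equations, and the type is (ii) or (iv).

If it were (iv), then $\Omega^{-2}\hat g$ would be Einstein for every $\Omega=J_\psi^{-1/n}$ with $\psi\in D$. A rescaling of this form adds $(n-2)\,\Omega^{-1}$ times the traceless Hessian of $\Omega$ to the traceless Ricci tensor \cite{Brinkmann}. But by (M1) the second derivatives of $\Omega$ at a point can be chosen freely, which is a contradiction. The symmetry group of \eqref{EM} in $\Diff\ltimes\Weyl$ is thus exactly the upper group in (ii). This recovers the conclusion of \cite{AGM} as a special case, with the refinement that constant Jacobians other than $1$ are allowed.

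All four types occur, already on $\mathbb R^n$ with $n\ge3$. The Einstein metrics with $|g|=1$ give (i), and the solutions of \eqref{EM} give (ii). The metrics for which $|g|^{-\lambda/(1+n\lambda)}g_{\mu\nu}$ is Ricci-flat give (iii) with $\lambda\ne-1/n$, and the set of all metrics with $|g|=1$ gives $\lambda=-1/n$. The conformally flat metrics give (iv).

\appendix

\section{Volume forms can be matched under side conditions}

For (M1) we recall Moser's argument \cite{Moser}. Since $U$ is connected and the integral vanishes, $\alpha'-\alpha=d\xi$ with $\xi$ compactly supported in $U$ \cite{BT}. Put $\alpha_s=\alpha+s\,d\xi$ for $0\le s\le1$, and define $X_s$ by
\be\label{moser}
\iota_{X_s}\alpha_s=-\xi .
\ee
The flow $\chi_s$ of $X_s$ satisfies $\pd_s(\chi_s^*\alpha_s)=0$, so that $\chi_1^*\alpha'=\alpha$.

For (M2), consider $H(t,y)=(h(t,y),y)$, extended by the identity. It lies in $D$, as linear interpolation between $t$ and $h$ shows. We have $h=F\circ H$ and $\alpha=H^*(\rho\,\om)$, with $\rho-1$ compactly supported in $B$. Differentiating the hypothesis with respect to $s$ gives
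\be
\int_Y\big(\rho(s,y)-1\big)\,dy=0\qquad\text{for every }s .
\ee
The compactly supported Poincar\'e lemma on $Y$ is given by a fixed integral operator \cite{BT}, and so it preserves smooth dependence on $s$. It yields a vector field $Z$, compactly supported in $B$ and tangent to the slices of constant $t$, with $\operatorname{div}Z=\rho-1$. Use $\xi=\iota_Z\om$ in \eqref{moser} for the forms $\om$ and $\rho\,\om$. Then $X_s$ is proportional to $Z$, and its flow preserves $F$. Hence $(\rho\,\om,F)$ is admissible, and so is its pullback $(\alpha,h)$.

For (M3), note that $E$ preserves orientation near $K$. Enclose the boxes in slightly larger disjoint smooth discs. The disc theorem \cite{Palais} states that two orientation-preserving embeddings of a closed $n$-disc in a connected oriented $n$-manifold differ by a compactly supported ambient isotopy. Apply it to one disc after another, each time in the complement of those already placed. That complement is connected because $n\ge2$. We obtain $\chi_1\in D$ equal to $E$ near $K$.

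The form $\chi_1^*\tilde\alpha-\alpha$ has zero integral and compact support in the connected set $M\setminus K$. By (M1) there is $\chi_2\in D$ supported there with $\chi_2^*\chi_1^*\tilde\alpha=\alpha$. Take $\chi=\chi_1\chi_2$. Under the additional hypotheses, $\chi^*\tilde\alpha'=\alpha'$ holds near $K$ because $\chi=E$ there. It holds off $K$ because there $\chi^*\tilde\alpha'=\chi^*\tilde\alpha=\alpha=\alpha'$. The invariance of $d$ finishes the proof.

For (M4), order the sets so that each $P_i$ with $i>1$ meets an earlier one, and fix a bump function of unit integral in that overlap. Split $v$ with a fixed partition of unity. For $i=k,\dots,2$ in turn, subtract from the $i$th piece the multiple of the bump that cancels its integral, and add it to the earlier piece. At the end the first piece has zero integral as well, because $v$ has. All these operations are bounded in the supremum norm.

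\section{Cartesian and cylindrical coordinates together give general covariance}

It was shown in \cite{AGM} that flat three-dimensional space in cylindrical coordinates $(r,\vartheta,z)$ does not solve \eqref{EM}. Let $M$ be $\mathbb R^3$ without the axis, and take
\be
\om=dx\,dy\,dz=r\,dr\,d\vartheta\,dz,\qquad F=\log r,\qquad e^{-F}\om=dr\,d\vartheta\,dz .
\ee
Then $T$ consists of the elements of $D$ with unit Jacobian in Cartesian coordinates, and $T_F$ of those with unit Jacobian in cylindrical coordinates. By \eqref{upper} these two groups generate $D$. So any field equations whose solutions are preserved by both groups are invariant under all of $D$.

Two hypotheses of the factorization cannot be dropped. For $n=1$ maximality fails, since $PSL(2,\mathbb R)$ lies strictly between the rotations and $\Diff_0(S^1)$.

The constant in \eqref{final} must also be allowed to depend on $K$. Let $M$ have infinite volume and let $F$ have compact support. For $b\in T_F$, the set where $j_b=F\circ b-F$ is nonzero has volume at most some fixed $V$. By \eqref{chain}, the product \eqref{word} then has $j_\psi\ne0$ on a set of volume at most $NVe^{N(\sup F-\inf F)}$. By (M1), however, that volume can be arbitrarily large while $\|j_\psi\|\le1$.

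\end{document}
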